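\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\E{\mathsf{E}}
\def\var{\mathsf{Var}}
\def\prob{\mathsf{Pr}}
\def\rx{\varepsilon}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\aco{\mathrm{aco}}
\def\conv{\mathrm{conv}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\cf#1{\mathbf{1}\{#1\}}

\begin{document}

\begin{center}
  {\Large\bf Central limit theorem for Minkowski sums of random convex
    sets in $L_p$, and its failure in spaces of type 2}\\[1em]
  Short title: Minkowski sums in infinite dimension\\[1em]
  Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Minkowski sums of independent random compact convex sets are
  considered in infinite dimension.  We prove that in $L_p$,
  $2\le p<\infty$, they obey a root-$n$ law of large numbers and the
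  central limit theorem in the Hausdorff metric, under a second moment
  condition on the size of the sets and a qualitative smallness
  condition.  In Hilbert space the size is the Gaussian width.  For
  polytopes in the unit ball, it is enough that the logarithm of the
  number of vertices be integrable.  The moment condition cannot be
  weakened.  Unlike the theorem for random vectors, the result fails
  in some spaces of type 2.  The main tool is a comparison theorem for
  Rademacher sums of convex functions that has no logarithmic loss.
\end{abstract}

\section{Introduction}

In finite dimension, limit theorems for Minkowski sums of random sets
have long been in final form.  If $X_1,X_2,\ldots$ are i.i.d.\ copies
of a random compact convex set $X$, then
$\bar X_n=(X_1+\cdots+X_n)/n$ converges in the Hausdorff metric $d_H$
to the Aumann expectation $\E X$ \cite{av}, and the central limit
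theorem (CLT) holds as soon as the radius of $X$ is square integrable
\cite{cressie,ghz,weil}.  The law of large numbers extends to all
separable Banach spaces \cite{ghz}.  The CLT in infinite dimension has
remained much less complete.

For random vectors, a second moment implies the CLT exactly in the
spaces of type 2 \cite{hjp}.  The problem we consider is whether random
sets have a theorem of the same kind.  The obstacle is that a convex
set is represented by its support function, which lives in a space of
continuous functions, and that space has no type even when the sets lie
in a Hilbert space.  We know of two ways around this.  First, the
infinite dimensional results of \cite{ghz,pr} (cf.\
\cite{molchanov}, Chapter 3) rest on entropy conditions.  In essence,
$X$ has to lie in a multiple of one fixed compact set $K$, and the dual
unit ball has to have a finite entropy integral for the seminorm
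defined by $K$.  This restricts the position of $X$ as well as its
shape.  Second, if $X$ is a polytope with $\nu$ vertices, one can use
bounds on Rademacher complexity.  The vector contraction inequality
\cite{maurer} gives the rate $\sqrt{\nu/n}$ in a space of type 2.
Covering arguments in Hilbert space \cite{lei,mustafa} replace $\nu$
with $\ln\nu$, but they lose powers of $\ln n$ and so cannot give a
CLT.

We solve the problem for $L_p$ spaces, with a condition that involves
each value of $X$ separately.  The size $\gamma(A)$ of a set $A$,
defined below, is of the order of its Gaussian width when $p=2$.  For a
polytope in the unit ball it is at most $\sqrt{\ln(\nu+1)}$.  We show
that for $2\le p<\infty$,
$$
\E\, d_H(\bar X_n,\E X)\le C_p\sqrt{\E\gamma(X)^2/n},
$$
and that the CLT holds if the right hand side is finite and $X$ is
almost surely small, in a sense that covers all polytopes.  For $p<2$
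this is false already for singletons, by \cite{hjp}.  We also show that
the moment condition is optimal, and that the result does not extend to
all spaces of type 2.

The proofs rest on a comparison theorem of the Ledoux--Talagrand kind
\cite{lt} for convex functions of many variables, which is given in
Section \ref{sec:compare}.  Its proof borrows several ideas.  We chain
along a filtration and measure each step by mutual information, as in
\cite{aav,liu}.  The filtration comes from splitting measures into
concentrated components by an entropy maximization, in the manner of
\cite{austin}; see also \cite{eldan}.  Uniform convexity makes the costs
of the steps summable, as it does in Talagrand's ellipsoid theorem
\cite{tal21}.  Convexity of the functions enters through the usual
one-sided variance bound \cite{blm}.  The remaining difficulty is that
the subgradient depends on the whole filtration, so that rare large
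increments could cost a factor growing with the number of steps.  We
exclude this by counting the eigenvalues of the conditional covariances.

Section \ref{sec:clt} derives the rate and the CLT.  Section
\ref{sec:lower} contains the counterexamples.  We do not characterize
the Banach spaces in which the theorem holds; in particular, we do not
know whether it holds in every 2-uniformly smooth space.  Proofs of
auxiliary results are in the Appendix.

\subsection{Notation}
Except in Section \ref{sec:lower}, the ambient space is the real space
$L_p=L_p[0,1]$ with $2\le p<\infty$.  The results then apply to its
closed subspaces, which include all separable Hilbert spaces.  Let
$p'=p/(p-1)$.  The norms of $L_p$ and $L_{p'}$ are both written
$\|\cdot\|$.  Denote by $B$ the dual unit ball with the weak$^*$
topology, and by $C(B)$ the continuous functions on it.  For a nonempty
compact convex $A$, let $\|A\|=\max_{a\in A}\|a\|$ and
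$h_A(u)=\max_{a\in A}\ip au$.  Then $h_A\in C(B)$,
$h_{A+A'}=h_A+h_{A'}$ and $d_H(A,A')=\|h_A-h_{A'}\|_\infty$.  A random
set is a Borel map into the nonempty compact convex sets.  If
$\E\|X\|<\infty$, then $\E X$ is the compact convex set with support
function $\E h_X$.

For a sequence $a_j\to0$, let
$\aco\{a_j\}=\{\sum_j\lambda_ja_j:\sum_j|\lambda_j|\le1\}$, which is
compact and convex.  Define
$$
\gamma(A)=\inf\Big\{\sup_{j\ge2}\|a_j\|\sqrt{\ln j}:\
A\subset\aco\{a_j:j\ge2\}\Big\}.
$$
Note that $\|A\|\le\gamma(A)/\sqrt{\ln2}$.  We call $A$ \emph{small}
if $A\subset\aco\{a_j\}$ for some sequence with
$\|a_j\|\sqrt{\ln j}\to0$.

Throughout, $\rx_i$ are independent Rademacher variables and $g_i$ are
independent $N(0,1)$ variables.  The letter $C$ stands for a constant
depending only on $p$, and $c$ for a positive universal constant.  Both
may change from line to line.

\section{A comparison theorem for convex functions}
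\label{sec:compare}
We say that $f:B\to\mathbb R$ \emph{has subgradients in} $A\subset L_p$
if for each $u\in B$ there is $k\in A$ such that
$f(v)\ge f(u)+\ip k{v-u}$ for all $v\in B$.  For example, $h_A$ has
subgradients in $A$.

\begin{theorem}\label{thm:compare}
  If $f_i$ has subgradients in $A_i$ for each $i\le N$, then
  \begin{equation}\label{eq:compare}
    \E\sup_{u\in B}\Big|\sum_{i\le N}\rx_i\,(f_i(u)-f_i(0))\Big|
    \le C\Big(\sum_{i\le N}\gamma(A_i)^2\Big)^{1/2}.
  \end{equation}
\end{theorem}

When the $A_i$ are singletons, this is the type 2 inequality for $L_p$.
No relation among the $A_i$ is assumed.  By conditioning on $|g_i|$,
the inequality also holds with $g_i$ in place of $\rx_i$.

\subsection{Preliminaries}
A centered variable $\xi$ is \emph{$\sigma^2$-subgaussian} if
$\E e^{\theta\xi}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$.  In
that case $\E\xi^2\le\sigma^2$, $\E|\xi|^r\le C_r\sigma^r$ for $r>0$,
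and $\E e^{\xi^2/(4\sigma^2)}\le\sqrt2$.  Given a filtration $(\cF_l)$,
write $\E_l=\E(\cdot\mid\cF_l)$.

We use two known inequalities.  First, by \cite{bcl}, the
differentiable function $\phi(u)=(p-1)\|u\|^2/2$ on $L_{p'}$ satisfies
\begin{equation}\label{eq:bcl}
  \phi(v)-\phi(u)-\phi'(u)(v-u)\ge\|v-u\|^2/2.
\end{equation}
Second, if $x_l$ are real and $\cF_{l+1}$-measurable with $\E_lx_l=0$,
then by \cite{burkholder}, Theorem 21.1,
\begin{equation}\label{eq:ros}
  \E\Big|\sum_lx_l\Big|^p\le
  C\,\E\Big(\sum_l\E_lx_l^2\Big)^{p/2}+C\sum_l\E|x_l|^p.
\end{equation}

The next two lemmas are proved in the Appendix.  Denote by $H$ the
Shannon entropy and by $D$ the Kullback--Leibler divergence.

\begin{lemma}\label{lem:split}
  Let $\mu$ be a probability measure on a finite set $\Omega$, let
  $U:\Omega\to L_{p'}$, and write $m(\nu)=\int U\,d\nu$.  Let $T$ be a
  bounded operator from $L_{p'}$ to a Hilbert space $(\cH,|\cdot|)$,
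  let $t>0$, and put $\Phi(u)=t\phi(u)+t^2|Tu|^2/2$.  Then $\mu$ is a
  finite mixture $\sum_\alpha c_\alpha\mu_\alpha$ of probability
  measures with the following properties.
  \begin{itemize}
  \item[1)] $H(\mu)-\sum_\alpha c_\alpha H(\mu_\alpha)\le
    \sum_\alpha c_\alpha\Phi(m(\mu_\alpha))-\Phi(m(\mu))$.
  \item[2)] Under each $\mu_\alpha$, for all $x\in L_p$ and $h\in\cH$,
    $\ip x{U-m(\mu_\alpha)}$ is $(\|x\|^2/t)$-subgaussian and
    $\ip h{tT(U-m(\mu_\alpha))}$ is $|h|^2$-subgaussian.
  \end{itemize}
\end{lemma}

Let $S=\{(i,j):i\le N,\ j\ge2\}$.  Given $\rho_i>0$ with
$\sum_i\rho_i^2=1$, put $b_s=\rho_i/\sqrt{\ln j}$ for $s=(i,j)\in S$.

\begin{lemma}\label{lem:weights}
  Let $(q_{s,l})_{l\ge0}$, $s\in S$, be nonnegative martingales with
  $\sum_jq_{(i,j),l}\le1$ for all $i$ and $l$.  Then
  $\sum_sb_s^2q_{s,l}\ln(e/q_{s,l})\le6$ for all $l$, and
  $W=\sum_sb_s^2\sup_lq_{s,l}$ satisfies $\E W^n\le6^nn!$ for all
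  integers $n\ge1$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:compare}}
Fix $\rho_i>\gamma(A_i)$.  We may assume $\sum_i\rho_i^2=1$ and
$f_i(0)=0$.  Then $\sup_u\sum_i\rx_if_i(u)\ge0$.  Since
$\rx=(\rx_i)$ is symmetric, it is enough to show
\begin{equation}\label{eq:goal}
  \E\sum_i\rx_if_i(U)\le C
\end{equation}
for every $B$-valued function $U$ of $\rx$.  Choose $a_s$, $s\in S$,
with $\|a_s\|\le b_s$ and $A_i\subset\aco\{a_{ij}:j\ge2\}$.  Then $f_i$
has a subgradient at $U$ of the form
$k_i=\sum_j\pm\lambda_{ij}a_{ij}$, where the $\lambda_{ij}\ge0$ are
functions of $\rx$ and $\sum_j\lambda_{ij}\le1$.  The proof has four
steps.

\paragraph{\it Step 1.\/}
We construct finite $\sigma$-fields $\cF_0\subset\cF_1\subset\cdots$ on
an enlarged probability space, with $\cF_0$ trivial.  Denote by $\mu_l$
the law of $\rx$ given $\cF_l$, and put
$$
t_l=4^{l-1},\qquad m_l=\E_lU,\qquad q_{s,l}=\E_l\lambda_s,\qquad
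w_{s,l}=\max_{-1\le r<l}q_{s,r},
$$
where $q_{s,-1}=q_{s,0}$.  Let $\cH=L_2(S\times[0,1])$, with counting
measure on $S$, and define
$$
(T_lu)(s,v)=\ip{a_s}u\,\cf{v\le w_{s,l}},\qquad u\in L_{p'}.
$$
Then $\|T_l\|^2\le\sum_sb_s^2w_{s,l}\le(l+1)/\ln2$.  For $l\ge1$, $T_l$
is determined by $\cF_{l-1}$.  Apply Lemma \ref{lem:split} to
$\mu_{l-1}$, $T_l$ and $t_l$.  Given $\cF_{l-1}$ and $\rx$, draw an
index $\alpha$ with probability
$c_\alpha\mu_\alpha(\rx)/\mu_{l-1}(\rx)$, and let $\cF_l$ be generated
by $\cF_{l-1}$ and $\alpha$.  Then $\mu_l=\mu_\alpha$.

Thus property 2) of the lemma holds for $(\mu_l,T_l,t_l)$ when $l\ge1$.
It holds for $l=0$ by Hoeffding's lemma, as $\|U\|\le1$ and
$t_0\|T_0\|\le1$.  Since $U$ takes finitely many values, it follows
that the martingale $m_l$ converges to $U$ almost surely.  Put
$$
d_l=m_{l+1}-m_l,\qquad \xi_{s,l}=\sqrt{t_l}\,\ip{a_s}{d_l},\qquad
y_l=t_lT_ld_l.
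$$
By Jensen's inequality, conditionally on $\cF_l$,
\begin{equation}\label{eq:subg}
  \xi_{s,l}\ \text{is $b_s^2$-subgaussian},\qquad
  \ip h{y_l}\ \text{is $|h|^2$-subgaussian for all }h\in\cH.
\end{equation}

\paragraph{\it Step 2.\/}
We show that \eqref{eq:goal} follows from
\begin{equation}\label{eq:Xi}
  \Xi:=\sum_{l\ge0}\sum_s\E\,w_{s,l+2}\,\xi_{s,l}^2\le C.
\end{equation}
Let $I_l=\E D(\mu_l\|\mu_0)=N\ln2-\E H(\mu_l)$.  By property 1) of
Lemma \ref{lem:split}, and since $T_{l+1}$ is $\cF_l$-measurable,
$$
\frac{I_{l+1}-I_l}{t_{l+1}}\le
\E\phi(m_{l+1})-\E\phi(m_l)+2\sum_s\E\,w_{s,l+1}\xi_{s,l}^2.
$$
As $I_0=0$ and $0\le\phi\le(p-1)/2$ on $B$, summation gives
\begin{equation}\label{eq:info}
  \sum_{l\ge0}\frac{I_{l+1}}{t_l}
  =\frac{16}3\sum_{l\ge0}\frac{I_{l+1}-I_l}{t_{l+1}}\le C(1+\Xi).
\end{equation}

Next, let $V_l=\sum_i\E\,\var(f_i(U)\mid\cF_l)$.  Let $U'$ be a
conditionally independent copy of $U$ given $\cF_l$.  Since
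$f_i(U)-f_i(U')\le\ip{k_i}{U-U'}$,
\begin{align*}
  \var(f_i(U)\mid\cF_l)&=\E_l\,(f_i(U)-f_i(U'))_+^2
  \le\sum_j\E_l\,\lambda_{ij}\ip{a_{ij}}{U-U'}^2\\
  &=\sum_j\E_l\,(\lambda_{ij}+q_{(i,j),l})\ip{a_{ij}}{U-m_l}^2.
\end{align*}
From $U-m_l=\sum_{r\ge l}d_r$ and the Cauchy--Schwarz inequality,
$$
t_l\ip{a_s}{U-m_l}^2\le2\sum_{r\ge l}2^{l-r}\xi_{s,r}^2.
$$
Also, $\E\lambda_s\xi_{s,r}^2=\E q_{s,r+1}\xi_{s,r}^2$, and both
$q_{s,r+1}$ and $q_{s,l}$ are at most $w_{s,r+2}$ for $l\le r$.  Hence
\begin{equation}\label{eq:var}
  \sum_{l\ge0}t_lV_l\le8\,\Xi.
\end{equation}

Under \eqref{eq:Xi}, $V_l\to0$, so $\E_lf_i(U)\to f_i(U)$ in $L_2$.
The Gibbs variational principle and $\cosh x\le e^{x^2/2}$ give
$\sum_i(\E_l\rx_i)^2\le2D(\mu_l\|\mu_0)$.  Therefore
\begin{align*}
  \E\sum_i\rx_if_i(U)
  &=\sum_{l\ge0}\E\sum_i(\E_{l+1}\rx_i)\,
  (\E_{l+1}f_i(U)-\E_lf_i(U))\\
  &\le\sum_{l\ge0}\sqrt{2I_{l+1}V_l}\le C\sqrt{(1+\Xi)\,\Xi},
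\end{align*}
by \eqref{eq:info} and \eqref{eq:var}.  It remains to prove
\eqref{eq:Xi}.

\paragraph{\it Step 3.\/}
Let $\Gamma_l$ be the covariance operator of $y_l$ given $\cF_l$.  It
has finite rank, and by \eqref{eq:subg} its eigenvalues are at most 1.
For $n\ge0$, let $\Pi_{l,n}$ be its spectral projection for the interval
$(2^{-n-1},2^{-n}]$, and let $r_{l,n}$ be the rank of $\Pi_{l,n}$.  We
claim that, with $\delta=1/(2p)$,
\begin{equation}\label{eq:rank}
  \sum_{l\ge0}\frac{\E r_{l,n}}{t_l}\le C\,2^{n(1-\delta)}.
\end{equation}

Fix $n$.  Define mutually orthogonal subspaces of $\cH$ by
$$
M_l=\mathrm{range}(\Pi_{l,n})\cap(M_0+\cdots+M_{l-1})^\perp,
$$
and let $P_l$ be the orthogonal projection onto $M_l$.  It is
$\cF_l$-measurable.  Since $r_{l,n}\le\sum_{k\le l}\dim M_k$, it is
enough to prove \eqref{eq:rank} with $\dim M_l$ in place of $r_{l,n}$.
The vectors $x_l=T_l^*P_ly_l\in L_p$ are martingale differences, and
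$$
\E\ip{x_l}U=\E\ip{x_l}{d_l}=\frac{\E|P_ly_l|^2}{t_l}
\ge2^{-n-1}\,\frac{\E\dim M_l}{t_l}.
$$
As $\|U\|\le1$, for every $L$,
\begin{equation}\label{eq:dual}
  \sum_{l\le L}\frac{\E\dim M_l}{t_l}\le
  2^{n+1}\,\E\Big\|\sum_{l\le L}x_l\Big\|.
\end{equation}

We bound the last norm pointwise.  For $z\in[0,1]$, let $\alpha_l(z)$
be the function $(s,v)\mapsto a_s(z)\cf{v\le w_{s,l}}$.  By the triangle
inequality in $L_{p/2}$,
\begin{equation}\label{eq:square}
  \int_0^1|\alpha_l(z)|^p\,dz
  =\Big\|\sum_sw_{s,l}\,a_s^2\Big\|_{L_{p/2}}^{p/2}\le W^{p/2},
\end{equation}
with $W$ as in Lemma \ref{lem:weights}.  For almost every $z$ we have
$x_l(z)=\ip{y_l}{P_l\alpha_l(z)}$.  Put $\beta_l=|P_l\alpha_l(z)|$,
which is $\cF_l$-measurable.  The elements of $M_l$ vanish outside
$\{v\le w_{s,l}\}$, and $w_{s,l}$ is nondecreasing in $l$.  So
$P_l\alpha_l(z)=P_l\alpha_L(z)$ for $l\le L$, and by orthogonality,
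$$
\sum_{l\le L}\beta_l^2\le|\alpha_L(z)|^2.
$$
By the choice of $M_l$, $\E_lx_l(z)^2\le2^{-n}\beta_l^2$.  By
\eqref{eq:subg}, $x_l(z)$ is conditionally $\beta_l^2$-subgaussian, so
$$
\E_l|x_l(z)|^p\le
\big(\E_lx_l(z)^2\big)^{1/2}\big(\E_l|x_l(z)|^{2p-2}\big)^{1/2}
\le C\,2^{-n/2}\beta_l^p.
$$
Then \eqref{eq:ros} yields
$\E|\sum_{l\le L}x_l(z)|^p\le C2^{-n/2}\,\E|\alpha_L(z)|^p$.  Integrate
over $z$, and use \eqref{eq:square} and Lemma \ref{lem:weights}, to get
$\E\|\sum_{l\le L}x_l\|\le C2^{-n\delta}$.  With \eqref{eq:dual}, this
proves \eqref{eq:rank}.

\paragraph{\it Step 4.\/}
Let $\eta=\delta/2$, $\kappa=\eta/8$ and
$Z_{s,l}=\exp(\kappa\xi_{s,l}^2/b_s^2)$.  We first show
\begin{equation}\label{eq:Xi2}
  \Xi':=\sum_{l\ge0}\sum_s\E\,w_{s,l}\,\xi_{s,l}^2Z_{s,l}\le C.
\end{equation}
Let $e_{s,l}\in\cH$ be the indicator of $\{s\}\times[0,w_{s,l}]$,
normalized to length 1, with $e_{s,l}=0$ if $w_{s,l}=0$.  For fixed $l$
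these vectors are orthogonal, and
$$
\sqrt{t_lw_{s,l}}\,\xi_{s,l}=\ip{y_l}{e_{s,l}}
=\sum_{n\ge0}\ip{y_l}{\Pi_{l,n}e_{s,l}}.
$$
Write $\chi$ for the $n$th term of the sum, $Z=Z_{s,l}$, and
$\sigma=|\Pi_{l,n}e_{s,l}|$.  Then $\E_l\chi^2\le2^{-n}\sigma^2$.  By
\eqref{eq:subg}, $\E_l\chi^4\le C\sigma^4$ and
$\E_lZ^{2/\eta}\le\sqrt2$.  H\"older's inequality gives
$$
\E_l\chi^2Z\le(\E_l\chi^2)^{1-\eta}(\E_l\chi^4)^{\eta/2}
(\E_lZ^{2/\eta})^{\eta/2}\le C\,2^{-n(1-\eta)}\sigma^2.
$$
The sum of $\sigma^2$ over $s$ is at most $r_{l,n}$.  By Minkowski's
inequality and \eqref{eq:rank},
$$
\sqrt{\Xi'}\le C\sum_{n\ge0}
\Big(2^{-n(1-\eta)}\sum_l\frac{\E r_{l,n}}{t_l}\Big)^{1/2}
\le C\sum_{n\ge0}2^{-n\delta/4},
$$
which is \eqref{eq:Xi2}.

Finally, $w_{s,l+2}\le w_{s,l}+q_{s,l}+q_{s,l+1}$.  For $q>0$ and
$q',x\ge0$, Young's inequality and $e^x-1\le xe^x$ give
$$
q'x\le q'\ln(q'/q)-q'+q+qxe^x.
$$
Apply this with $x=\kappa\xi_{s,l}^2/b_s^2$, $q=q_{s,l-1}\le w_{s,l}$,
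and $q'$ equal to $q_{s,l}$ or $q_{s,l+1}$.  If $q=0$, then $q'=0$
almost surely.  By the martingale property,
$$
\E q'\xi_{s,l}^2\le\frac{b_s^2}\kappa\,(\E q'\ln q'-\E q\ln q)
+\E\,w_{s,l}\xi_{s,l}^2Z_{s,l}.
$$
The sequence $\E q_{s,l}\ln q_{s,l}$ is nondecreasing and nonpositive.
Summing over $l$, $s$ and the two choices of $q'$, we obtain from Lemma
\ref{lem:weights}
$$
\Xi\le3\,\Xi'+\frac3\kappa\sum_sb_s^2q_{s,0}\ln(1/q_{s,0})
\le3\,\Xi'+\frac{18}\kappa.
$$
This proves \eqref{eq:Xi}, and hence the theorem. \qed

\section{Limit theorems for Minkowski sums}\label{sec:clt}

\begin{theorem}\label{thm:clt}
  Let $X_1,X_2,\ldots$ be independent random sets in $L_p$,
  $2\le p<\infty$, with $\E\gamma(X_i)^2<\infty$.  Then
  \begin{equation}\label{eq:rate}
    \E\,d_H\Big(\sum_{i\le n}X_i,\ \sum_{i\le n}\E X_i\Big)
    \le C\Big(\sum_{i\le n}\E\gamma(X_i)^2\Big)^{1/2}.
  \end{equation}
  Furthermore, suppose the $X_i$ are copies of a random set $X$ that is
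  almost surely small.  Then $\sqrt n\,(h_{\bar X_n}-h_{\E X})$
  converges in law in $C(B)$ to a centered Gaussian element $\zeta$
  with the covariance of $h_X$.  In particular,
  $\sqrt n\,d_H(\bar X_n,\E X)$ converges in law to $\|\zeta\|_\infty$.
\end{theorem}

For $p=2$, the conditions have a familiar form.  Let $G$ be the
isonormal Gaussian process.  By Theorem 2 of \cite{tal87} and its
elementary converse, $\gamma(A)$ is within universal factors of the
Gaussian width $\E\sup_{a\in A}|G(a)|$, and a compact set $A$ is small
if and only if $G$ is sample continuous on $A$.

\begin{example}\rm
  If $X$ is a polytope with a random number $\nu$ of vertices, then $X$
  is small and $\gamma(X)^2\le\|X\|^2\ln(\nu+1)$.  So the CLT holds
  whenever
  $$
  \E\,\|X\|^2\ln(\nu+1)<\infty.
  $$
  More generally, let $N(A,r)$ be the covering numbers of $A$ in norm.
  The usual chaining decomposition shows that the closed convex hull of
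  $A$ has size at most a universal multiple of
  $\|A\|+\int_0^\infty\sqrt{\ln N(A,r)}\,dr$, and is small if the
  integral is finite.  Hence the CLT holds for the closed convex hull
  of a random path in $L_p$ whose H\"older norm, of any fixed exponent,
  is square integrable.  It also holds if $\E\|X\|^2<\infty$ and $X$
  has bounded dimension, the subspace spanned by $X$ being random.
  Lastly, by the duality of entropy numbers \cite{bpst}, the entropy
  condition on $K$ mentioned in the Introduction makes the integral
  finite for $A=K$.  So the case $X\subset\xi K$ with $\E\xi^2<\infty$
  is included.
  \qed
\end{example}

\subsection{Proof of Theorem \ref{thm:clt}}
Let $R_r$ be the conditional expectation given the dyadic intervals of
length $2^{-r}$, and let $Q_r=I-R_r$.  We need some properties of
$\gamma$, which are checked in the Appendix.

\begin{lemma}\label{lem:gamma}
  The functional $\gamma$ is lower semicontinuous in $d_H$, hence
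  Borel.  It satisfies $\gamma(A+A')\le3\max(\gamma(A),\gamma(A'))$ and
  $\gamma(JA)\le\|J\|\gamma(A)$ for bounded operators $J$ on $L_p$.  If
  $A$ is small, then $\gamma(Q_rA)\to0$ as $r\to\infty$.
\end{lemma}

Inequality \eqref{eq:rate} follows by symmetrization (\cite{lt}, Lemma
6.3) and Theorem \ref{thm:compare}, applied to $f_i=h_{X_i}$
conditionally on the sets.

For the CLT, the finite dimensional distributions converge because
$\E\|X\|^2<\infty$.  Let
$G_n(u)=n^{-1/2}\sum_{i\le n}g_ih_{X_i}(u)$, with $(g_i)$ independent
of $(X_i)$, and for $D\subset B$ let
$$
\omega_n(D)=\sup_{u,v\in D}|G_n(u)-G_n(v)|.
$$
We shall find, for each $b>0$, a finite partition $\mathcal D$ of $B$
with
\begin{equation}\label{eq:tight}
  \limsup_n\E\max_{D\in\mathcal D}\omega_n(D)\le Cb.
\end{equation}
By symmetrization and the comparison of Rademacher with Gaussian sums,
the same bound then holds for $\sqrt n\,(h_{\bar X_n}-h_{\E X})$.  By
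Theorems 1.5.4 and 1.5.6 of \cite{vw}, this process converges to a
tight Gaussian limit in $\ell_\infty(B)$, and therefore in the closed
subspace $C(B)$.

By Lemma \ref{lem:gamma} and dominated convergence, we can fix $r$ and
$\theta>0$ such that
$\tau_i=\theta\gamma(X_i)+\gamma(Q_rX_i)$ has $\E\tau_i^2\le b^2$.
Since $R_r^*$ has finite rank, $B$ splits into finitely many sets
$D_1,\ldots,D_m$, on each of which $\|R_r^*(u-u')\|\le\theta$.  Let
$J=\theta R_r+Q_r$ and fix $u_k\in D_k$.  For $u\in D_k$,
$$
u-u_k=J^*\big(\theta^{-1}R_r^*(u-u_k)+Q_r^*(u-u_k)\big)\in5J^*B.
$$
The function $v\mapsto h_{X_i}(u_k+5J^*v)$ has subgradients in $5JX_i$,
and $\gamma(JX_i)\le3\tau_i$.  Denote by $\E_g$ the expectation over
$(g_i)$.  By Theorem \ref{thm:compare}, for every $k\le m$,
\begin{equation}\label{eq:cell}
  \E_g\,\omega_n(D_k)\le
  \Delta_n:=C\Big(\frac1n\sum_{i\le n}\tau_i^2\Big)^{1/2},
  \qquad\E\Delta_n\le Cb.
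\end{equation}

To take the maximum over the cells, we refine them.  Put
$d(u,v)^2=\E(h_X(u)-h_X(v))^2$.  On finite sets, $G_n$ converges in law
to a Gaussian process with canonical distance $d$.  By \eqref{eq:cell},
Fatou's lemma and Sudakov's minoration (\cite{lt}, Theorem 3.18), an
$\eta$-separated subset of $D_k$ has at most $\exp(Cb^2/\eta^2)$
elements.  So for each $\eta>0$ there is a refinement $\mathcal D$ of
$\{D_k\}$ into sets of $d$-diameter at most $2\eta$, with
$\ln|\mathcal D|\le\ln m+Cb^2/\eta^2$.  Let
$$
\sigma_n^2=\max_{D\in\mathcal D}\sup_{u,v\in D}
\frac1n\sum_{i\le n}(h_{X_i}(u)-h_{X_i}(v))^2.
$$
The law of large numbers in the separable Banach space $C(B\times B)$
gives $\limsup_n\E\sigma_n^2\le4\eta^2$.  Given the sets, each
$\omega_n(D)$ is a $\sigma_n$-Lipschitz function of $(g_i)$ with mean
at most $\Delta_n$.  By Gaussian concentration,
$$
\E_g\max_{D\in\mathcal D}\omega_n(D)\le
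\Delta_n+\sigma_n\sqrt{2\ln|\mathcal D|}.
$$
Thus the left hand side of \eqref{eq:tight} is at most
$Cb+C\eta\sqrt{\ln m}$.  Taking $\eta$ small completes the proof. \qed

\section{Necessity of the conditions}\label{sec:lower}
In this section the ambient space varies, and $B$ is the unit ball of
its dual.  Recall that $\ell_2$ embeds isometrically in every $L_p$.

\begin{theorem}\label{thm:lower}
  Let $\tau$ be a random positive integer, and let $E$ be a separable
  nonreflexive Banach space.
  \begin{itemize}
  \item[1)] If $\E\tau=\infty$, there is a random polytope $X$ in the
    unit ball of $\ell_2$, with at most $8^\tau$ vertices, such that
    $\sqrt n\,d_H(\bar X_n,\E X)\to\infty$ in probability.
  \item[2)] If $\E\tau^2=\infty$, there is such a random polytope in
    the unit ball of $\ell_2(E)$.
  \item[3)] There is a random set in $\ell_2$ with $\gamma(X)\le1$ for
    which the CLT in $C(B)$ fails.
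  \end{itemize}
\end{theorem}

In part 1), $X$ is small and $\gamma(X)^2\le3\tau$.  So no weaker
condition on the law of $\gamma(X)$ suffices in Theorem \ref{thm:clt},
even for polytopes in the unit ball.  Part 3) shows that smallness
cannot be dropped.  For part 2), take for $E$ the nonreflexive space of
type 2 constructed by James \cite{james78}, and let
$\prob\{\tau=k\}$ be proportional to $k^{-3}$.  Then $\ell_2(E)$ has
type 2 and $\E(\ln\nu)^s<\infty$ for all $s<2$, yet the CLT fails.  In
$L_p$, $s=1$ would be enough.

\subsection{Proof of Theorem \ref{thm:lower}}
The following construction uses random subsets of a code, a device
taken from \cite{feldman}.  Identify $\{0,1\}^T$ with an ordered set by
the lexicographic order.

\begin{lemma}\label{lem:tree}
  Let $T\ge1$ and let $m\ge2$ be even.  Suppose the unit balls of a
  Banach space $F$ and of $F^*$ contain vectors $x_a$ and $y_a$,
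  $a\in\{0,1\}^T$, with $\ip{x_a}{y_{a'}}=\frac12\cf{a\le a'}$.  Then
  there are a random polytope $Y$ in the unit ball of $\ell_2^{m^T}(F)$,
  with at most $2^{m+T}$ vertices, and a finite subset $\Lambda$ of the
  dual unit ball, such that the centered Gaussian process $\zeta$ with
  the covariance of $h_Y$ has
  $\E\max_{u\in\Lambda}\zeta(u)\ge c\sqrt{mT}$.
\end{lemma}

\begin{proof}
  By a greedy choice, there is $\mathcal Z\subset\{-1,1\}^m$ with
  $\ln|\mathcal Z|\ge cm$, such that each $z\in\mathcal Z$ has
  coordinate sum 0 and $\ip z{z'}\le m/2$ for $z\ne z'$.  Index the
  coordinates of $\ell_2^{m^T}(F)$ by words $\mathbf j=(j_1,\ldots,j_T)$
  in $\{1,\ldots,m\}$.  A \emph{node of level} $t\le T$ is a word
  $\beta$ of length $t-1$.  Given a label $z_\beta\in\mathcal Z$ for
  each node, define $\sigma(\mathbf j)\in\{0,1\}^T$ and a vector $u$ in
  the dual unit ball by
  $$
  \sigma_t(\mathbf j)=\tfrac12\big(1+z_{(j_1,\ldots,j_{t-1})}(j_t)\big),
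  \qquad u=\big(m^{-T/2}y_{\sigma(\mathbf j)}\big)_{\mathbf j}.
  $$
  Let $\Lambda$ be the set of these $u$, over all labelings.

  For a node $\beta$ of level $t$, $\pi\in\{0,1\}^{t-1}$ and
  $z\in\mathcal Z$, let $a_{\beta,\pi,z}$ have $\mathbf j$th coordinate
  $m^{-(T-t+1)/2}z(j_t)\,x_{(\pi,1,0,\ldots,0)}$ if $\mathbf j$ extends
  $\beta$, and 0 otherwise.  Its norm is at most 1.  The first $t-1$
  bits of $\sigma(\mathbf j)$ are the same for all $\mathbf j$ extending
  $\beta$.  If they differ from $\pi$, then
  $\ip{x_{(\pi,1,0,\ldots,0)}}{y_{\sigma(\mathbf j)}}$ does not depend
  on such $\mathbf j$, and so $\ip{a_{\beta,\pi,z}}u=0$.  If they equal
  $\pi$, the pairing is $\sigma_t(\mathbf j)/2$, and so
  $$
  \ip{a_{\beta,\pi,z}}u=m^{-(t-1)/2}\,\frac{\ip z{z_\beta}}{4m}.
  $$

  Choose uniformly a level, then a node $\hat\beta$ of that level, and
  independently a subset $\mathcal R$ of $\mathcal Z$.  Let $Y$ be the
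  convex hull of 0 and all $a_{\hat\beta,\pi,z}$ with $z\in\mathcal R$.
  Then $h_Y(u)=\sum_\beta\chi_\beta(z_\beta)$, where for $\beta$ of
  level $t$,
  $$
  \chi_\beta(z)=\cf{\hat\beta=\beta}\,\frac{m^{-(t-1)/2}}{4m}\,
  \max\big(\{0\}\cup\{\ip{z'}z:z'\in\mathcal R\}\big).
  $$
  Let $z\ne z'$.  If $\hat\beta=\beta$, $z\in\mathcal R$ and
  $z'\notin\mathcal R$, then
  $\chi_\beta(z)-\chi_\beta(z')\ge m^{-(t-1)/2}/8$.  This event has
  probability $1/(4Tm^{t-1})$, and the same holds with $z$ and $z'$
  exchanged.  So $\chi_\beta(z)-\chi_\beta(z')$ has standard deviation
  at least $m^{-(t-1)}/(16\sqrt T)$.  By Sudakov's minoration, the
  Gaussian counterpart of $\chi_\beta$ has expected maximum at least
  $c\,m^{-(t-1)}\sqrt{m/T}$.  The labels vary independently, so these
  maxima add.  There are $m^{t-1}$ nodes at each of the $T$ levels, and
  the bound follows.
\end{proof}

For part 1), use the lemma with $(m,T)=(2k,1)$ and the Euclidean plane
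as $F$.  For part 2), use it with $(m,T)=(2k,k)$ and $F=E$.  The
required vectors exist for every $T$ by James' characterization of
reflexivity \cite{james64}.  In either case, denote the results by $Y_k$
and $\Lambda_k$, placed in disjoint blocks of coordinates, and let
$v_k=c\sqrt{mT}$ be the lower bound in the lemma.  Take the $Y_k$
independent of $\tau$ and put $X=Y_\tau$, which has at most $8^\tau$
vertices.  With $\pi_k=\prob\{\tau=k\}$, the assumption on $\tau$ says
that $V_K^2:=\sum_{k\le K}\pi_kv_k^2\to\infty$.

Fix $K$ with $V_K>0$, and let $c_k=\sqrt{\pi_k}\,v_k/V_K$.  The vectors
$u=\sum_{k\le K}c_ku_k$ with $u_k\in\Lambda_k$ form a finite subset of
$B$, on which
$$
h_X(u)=\sum_{k\le K}c_k\cf{\tau=k}\,h_{Y_k}(u_k).
$$
The increments of $\cf{\tau=k}h_{Y_k}$ have at least $\pi_k$ times the
variance of those of $h_{Y_k}$.  By the Sudakov--Fernique inequality,
the maximum over this set of the Gaussian counterpart of $h_X$ has mean
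at least $\sum_kc_k\sqrt{\pi_k}\,v_k=V_K$.  Its variance is at most 1,
since $|h_X|\le1$ on $B$.  By the finite dimensional CLT and Chebyshev's
inequality,
$$
\liminf_n\prob\big\{\sqrt n\,d_H(\bar X_n,\E X)>V_K/2\big\}
\ge1-4/V_K^2.
$$
Let $K\to\infty$ to get parts 1) and 2).

For part 3), let $(e_j)$ be the standard basis, let $\xi_j$ be i.i.d.\
uniform on $\{0,1\}$, and let $X$ be the closed convex hull of 0 and
the points $\xi_je_j/\sqrt{\ln j}$, $j\ge2$.  A Gaussian limit $\zeta$
in $C(B)$ would have $\zeta(e_j)\to\zeta(0)=0$ almost surely, because
$e_j\to0$ weakly.  But the $\zeta(e_j)$ would be independent
$N(0,1/(4\ln j))$ variables, which by the Borel--Cantelli lemma do not
tend to 0. \qed

\section*{Appendix: proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:split}]
  Let $\Psi(\nu)=H(\nu)+\Phi(m(\nu))$.  The graph of $\Psi$ is a compact
  subset of a finite dimensional space, so its convex hull is compact.
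  Hence some finite mixture $\mu=\sum_\alpha c_\alpha\mu_\alpha$, with
  all $c_\alpha>0$, maximizes $\sum_\alpha c_\alpha\Psi(\mu_\alpha)$.
  Comparison with the trivial mixture gives 1).

  Fix $\alpha$ and a probability measure $\nu\ll\mu_\alpha$.  Put
  $m=m(\mu_\alpha)$ and $v=m(\nu)-m$.  For small $\theta>0$,
  $\nu_\theta=(\mu_\alpha-\theta\nu)/(1-\theta)$ is a probability
  measure, and by maximality
  $\theta\Psi(\nu)+(1-\theta)\Psi(\nu_\theta)\le\Psi(\mu_\alpha)$.  This
  reads
  $$
  \theta\Phi(m+v)+(1-\theta)\Phi\Big(m-\frac{\theta v}{1-\theta}\Big)
  -\Phi(m)\le\theta D(\nu\|\mu_\alpha)
  +(1-\theta)D(\nu_\theta\|\mu_\alpha).
  $$
  The last term is $O(\theta^2)$.  Divide by $\theta$, let
  $\theta\to0$, and use \eqref{eq:bcl} to get
  $$
  D(\nu\|\mu_\alpha)\ge\Phi(m+v)-\Phi(m)-\Phi'(m)v
  \ge\frac t2\|v\|^2+\frac{t^2}2|Tv|^2.
  $$
  By the Gibbs variational principle,
  $$
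  \ln\int e^{\ip x{U-m}}\,d\mu_\alpha
  =\max_{\nu\ll\mu_\alpha}\big[\ip x{m(\nu)-m}-D(\nu\|\mu_\alpha)\big].
  $$
  The right hand side is at most $\|x\|^2/(2t)$, and for $x=tT^*h$ it
  is at most $|h|^2/2$.  This gives 2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
  The function $q\ln(e/q)$ increases on $[0,1]$, so
  $q\ln(e/q)\le(q+j^{-2})(1+2\ln j)$.  Dividing by $\ln j$ and summing,
  $$
  \sum_sb_s^2q_{s,l}\ln(e/q_{s,l})\le
  \Big(2+\frac1{\ln2}\Big)\frac{\pi^2}6\le6.
  $$
  By Doob's maximal inequality and $q_{s,r}\le1$,
  $$
  \E_l\sup_{r\ge l}q_{s,r}\le
  q_{s,l}+\int_{q_{s,l}}^1\frac{q_{s,l}}v\,dv=q_{s,l}\ln(e/q_{s,l}).
  $$
  Let $W_l=\sum_sb_s^2\max_{0\le r\le l}q_{s,r}$, $W_{-1}=0$ and
  $\Delta_l=W_l-W_{l-1}\ge0$.  The two displays give
  $\E_l\sum_{r\ge l}\Delta_r\le6$.  Now
  $W^n\le n!\sum_{l_1\le\cdots\le l_n}\Delta_{l_1}\cdots\Delta_{l_n}$.
  Sum over $l_n$ conditionally on $\cF_{l_{n-1}}$, then over $l_{n-1}$,
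  and so on, to get $\E W^n\le6^nn!$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
  Suppose $A_n\to A$ and $A_n\subset\aco\{a_j^n:j\ge2\}$ with
  $\|a_j^n\|\le\rho/\sqrt{\ln j}$.  Along a subsequence, each $a_j^n$
  converges weakly to some $a_j$ obeying the same bound.  The bound
  tends to 0 uniformly in $n$, so for $u\in B$,
  $$
  h_A(u)\le\lim_n\sup_j|\ip{a_j^n}u|=\sup_j|\ip{a_j}u|.
  $$
  By separation, $A\subset\aco\{a_j\}$.  This proves lower
  semicontinuity.

  If $A\subset\aco\{a_j\}$ and $A'\subset\aco\{a_j'\}$, then $A+A'$ lies
  in the hull of the sequence $2a_2,2a_2',2a_3,2a_3',\ldots$.  Since
  $\ln(2j-1)\le2\ln j$, the bound on $\gamma(A+A')$ follows.  The bound
  on $\gamma(JA)$ is clear.  Finally, $\|Q_r\|\le2$ and $Q_ra\to0$ for
  each $a$.  So $\|a_j\|\sqrt{\ln j}\to0$ implies
  $\sup_j\|Q_ra_j\|\sqrt{\ln j}\to0$.
\end{proof}

\end{document}
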